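# The complex Monge–Ampère flow for non-pluripolar measures: sharp existence, and uniqueness without semi-concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition on a non-pluripolar measure $\mu$ for the flow $(dd^cu_t)^n=e^{\dot u_t+F(t,z,u_t)}\mu$ to be solvable in a strictly pseudoconvex domain. Solutions and initial data may be unbounded. In particular, the Cauchy–Dirichlet problem has a unique solution for every finite measure that vanishes on pluripolar sets. We prove a comparison principle with no semi-concavity hypothesis, remove the second-order and monotonicity assumptions on the data, and determine the initial trace of the solution.

## 1. Introduction

Let $\Omega=\{\rho<0\}\Subset\mathbb C^n$ be a domain with a smooth strictly plurisubharmonic (psh) defining function $\rho$, and let $0<T<\infty$. We study
$$\mathrm{MA}(u_t)=e^{\dot u_t+F(t,z,u_t)}\mu,\qquad 0<t<T, \tag{1}$$
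with lateral data $h$ on $[0,T)\times\partial\Omega$ and initial datum $h_0$. Here
$$\mathrm{MA}(w)=\lim_{k\to\infty}\mathbf 1_{\{w>-k\}}(dd^c\max(w,-k))^n$$
is the non-pluripolar Monge–Ampère measure. It equals $(dd^cw)^n$ for bounded $w$.

### 1.1. Known results

Let $\mathcal P_b$ be the class of bounded functions on $(0,T)\times\Omega$ that are psh in $z$ and locally Lipschitz in $t$, uniformly in $z$. The existence theory in $\mathcal P_b$ has so far assumed the following:

- $h_0$ is bounded and psh, with boundary values $h(0,\cdot)$;
- $F$ is continuous, bounded for bounded $r$, increasing in $r$, and locally uniformly Lipschitz and semi-convex in $(t,r)$;
- $t|\partial_th|\le C$ and $t^2\partial_t^2h\le C$.

Under these assumptions, Guedj, Lu and Zeriahi [GLZ] solved the problem for $\mu=g\,dV$ with $g\in L^p$, $p>1$, and $g>0$ a.e. Their comparison principle requires the supersolution to be semi-concave in $t$.

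Kang [K1, Theorem 1.1] proved existence when
$$\mu\le(dd^c\varphi)^n\quad\text{for a bounded psh }\varphi\text{ with zero boundary values.}\tag{K}$$
In [K2] he proved a comparison principle under (K) when both functions are semi-concave in $t$. This gives uniqueness among semi-concave solutions.

The later extensions to compact Kähler manifolds [K3] and to Hessian flows [Su] also concern bounded solutions, and their comparison principles also assume semi-concavity. Unbounded initial data were treated by Do [Do] for $\mu=dV$ and smooth lateral data.

### 1.2. Definitions

Throughout, $\mu$ is a $\sigma$-finite positive Borel measure on $\Omega$ that vanishes on pluripolar sets. The function $h$ is bounded and continuous, and $M=\sup|h|$. The function $F:[0,T)\times\Omega\times\mathbb R\to\mathbb R$ is Borel. Psh functions are not identically $-\infty$, and $PSH^-$ denotes the non-positive ones. "Quasi-everywhere" (q.e.) means outside a pluripolar set.

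Let $U_t,U_t^-\in C(\overline\Omega)$ be the maximal psh functions with boundary values $h(t,\cdot)$ and $-h(t,\cdot)$ respectively [BT76]. Then
$$U_t+U_t^-\le0,\qquad |U_t-U_s|\le\sup_{\partial\Omega}|h(t,\cdot)-h(s,\cdot)|.$$

We use three hypotheses on the data.

- **(H)** On each compact subinterval of $(0,T)$, $h$ is Lipschitz in $t$, uniformly on $\partial\Omega$.
- **(F1)** There is $L\ge0$ such that $F(t,z,r)\le L(1+|r|)$ for $r\le M$.
- **(F2)** $F(0,\cdot,0)$ is bounded, and there is a nondecreasing $\lambda:[0,T)\to[0,\infty)$ such that, for $s\le t$ and $r,r'\le M$,
$$|F(t,z,r)-F(s,z,r')|\le(\lambda(t)-\lambda(s))(1+|r|)+\lambda(t)|r-r'|.$$

Thus $F$ may be discontinuous in $z$, jump in $t$, and decrease in $r$.

A *weight* is a function $W=1-\gamma$ with $\gamma\in PSH^-$. A *path* is a family $u=(u_t)_{0<t<T}$ of psh functions for which there is a weight $W$ with the following property. For every compact $J\subset(0,T)$ there is $\kappa$ such that
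$$|u_t|\le\kappa W,\qquad|u_t-u_s|\le\kappa|t-s|W\qquad\text{on }\{W<\infty\},\quad s,t\in J.\tag{2}$$
By Fubini's theorem, $\dot u_t$ exists $\mu$-a.e. for almost every $t$.

A *solution* is a path satisfying (1) for almost every $t$. A *subsolution* satisfies (1) with $\ge$, and a *supersolution* with $\le$. The class $\mathcal P_b$ consists of the bounded paths with weight $1$. For these, the definitions are equivalent to those of [GLZ, K1], by Fubini's theorem.

The Cauchy and Dirichlet conditions are the following.

- **(C)** $u_t\to h_0$ $\mu$-a.e. as $t\to0$.
- **(D)** There is $\psi\in PSH^-$ such that, for all $\varepsilon>0$ and $T'<T$, there is $C>0$ with
$$U_t+\varepsilon(\psi-1)+C\rho\le u_t\le U_t,\qquad0<t\le T'.$$

For bounded $u$, compactness of $[0,T']\times\partial\Omega$ shows that (D) with $\psi=0$ is exactly the classical condition
$$\lim_{(t,z)\to(s,\zeta)}u_t(z)=h(s,\zeta)\quad\text{for all }(s,\zeta)\in[0,T)\times\partial\Omega.\tag{3}$$

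Call $\varphi\in PSH^-$ *tame* if there is $\psi\in PSH^-$ such that, for every $\varepsilon>0$, we have $\varphi\ge\varepsilon(\psi-1)+C_\varepsilon\rho$ for some $C_\varepsilon>0$. Tame functions form a convex cone. It contains all bounded psh functions with zero boundary values.

Finally, for psh $h_0\le U_0$ put
$$\hat h_0=\sup\{w\text{ psh}:\ w\le U_0,\ \ w\le h_0\ \ \mu\text{-a.e.}\}.$$

### 1.3. New results

**Theorem 1 (general measures).** *Assume (H), (F1) and (F2). Let $h_0\le U_0$ be any psh function.*

*(a) There is a solution satisfying $u_t\le U_t$ and (C) if and only if*
$$e^{\varphi}\mu\le\mathrm{MA}(\varphi)\quad\text{for some }\varphi\in PSH^-.\tag{S}$$
*In that case there is a largest such solution $u$. It dominates every subsolution $v$ with $v_t\le U_t$ and $\limsup_{t\to0}v_t\le h_0$ $\mu$-a.e. Moreover $u_t\to\hat h_0$ quasi-everywhere as $t\to0$.*

*(b) Suppose that (S) holds with a tame $\varphi$, and that $h_0\ge U_0+\varphi_0$ for a tame $\varphi_0$. Then $u$ satisfies (D), and it is the only solution satisfying (C) and (D).*

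*(c) Every finite measure that vanishes on pluripolar sets satisfies (S) with a tame $\varphi$.*

**Theorem 2 (comparison).** *Assume (S) and (F1). Assume that for each $T'<T$ there is $\ell\ge0$ such that $r\mapsto F(t,z,r)+\ell r$ is nondecreasing on $(-\infty,M]$ for all $t\le T'$ and $z\in\Omega$.*

*Let $u$ be a subsolution with $u_t\le U_t$, and let $v$ be a supersolution satisfying (D). If*
$$\limsup_{t\to0}u_t\le\limsup_{t\to0}v_t\quad\mu\text{-a.e.},$$
*then $u\le v$.*

In Theorem 2 neither function is assumed semi-concave, $h$ is only continuous, and $F$ is only measurable in $(t,z)$. It therefore improves [GLZ, Theorem 6.6] even for bounded functions and $\mu=dV$.

**Theorem 3 (bounded solutions).** *Assume (F1). Assume that for each $R>0$, (F2) holds for $r,r'\in[-R,M]$, with $\lambda$ depending on $R$. Let $h_0$ be bounded and psh, with boundary values $h(0,\cdot)$.*

*There is a solution $u\in\mathcal P_b$ satisfying (3) and $u_t\to h_0$ in $L^1_{loc}(\mu)$ if and only if (K) and (H) hold. This solution is unique, and*
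$$\lim_{t\to0}u_t(z)=\hat h_0(z)\quad\text{for every }z\in\Omega.$$
*Under (K) and (H), the problem with the initial condition $u_t\to h_0$ in $L^1(dV)$ is solvable if and only if $h_0=\hat h_0$.*

Theorem 3 contains the existence theorem of [K1] and the uniqueness theorem of [K2]. It removes the continuity, monotonicity and semi-convexity of $F$, both weighted bounds on the derivatives of $h$, and the semi-concavity of competing solutions. The equality $h_0=\hat h_0$ is the admissibility condition of [K1, Definition 5.2]. It was shown there to be sufficient, and we see that it is also necessary.

If $\mu(\Omega)<\infty$, the initial convergence holds in $L^1(\Omega,\mu)$, as written in [K1]. For infinite mass that condition must be read locally. Indeed, if $h(t,\zeta)=t$ and $h_0=0$, then $u_t-h_0$ tends to $t$ at $\partial\Omega$ and is not integrable.

Theorem 1 goes well beyond (K). It covers all $L^1$ densities, and even some measures that are not locally finite. For example, in the unit ball $\varphi=1-\sqrt{1-\log|z|}$ is tame, with $\psi=\log|z|$, and
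$$\mathrm{MA}(\varphi)=c_n(1-\log|z|)^{-(n+2)/2}|z|^{-2n}dV.$$
Hence $\mu=|z|^{-2n}dV$ satisfies (S) with a multiple of $\varphi$.

### 1.4. Method and credit

Earlier work uses semi-concavity both to compare solutions and to pass to the limit in $e^{\dot u}$.

For comparison, we instead differentiate the energy of the psh envelope of $\min(v_t-u_t,0)$. This is a pluripotential version of the Krylov–Tso maximum principle [Ts]. It draws on the envelope techniques of Berman–Boucksom [BB] and Guedj–Lu [GL].

For limits, we use Minty's monotonicity argument, as in the theory of doubly nonlinear equations [CV], together with a localized Monge–Ampère energy.

Solutions are built by Rothe's time discretization. The Lipschitz estimate is a discrete version of the familiar estimate for $t\dot u-u$ (see [ST]). The barriers at $t=0$ are adapted from [GLZ].

## 2. Tools

Facts (P1)–(P4) and the first part of (P5) are standard Bedford–Taylor theory [BT82, BT87, GZ].

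**(P1)** Let $a,b$ be psh. Then $\mathrm{MA}(a+b)\ge\mathrm{MA}(a)+\mathrm{MA}(b)$, and $\mathrm{MA}(\max(a,b))=\mathrm{MA}(a)$ on $\{a>b\}$. If $a\le b$, then $\mathrm{MA}(a)\le\mathrm{MA}(b)$ on $\{a=b\}$.

**(P2)** Let $a,b$ be bounded and psh, with $\limsup_{z\to\partial\Omega}(a-b)\le0$. Then
$$\int_{\{b<a\}}\mathrm{MA}(a)\le\int_{\{b<a\}}\mathrm{MA}(b).$$
If $\mathrm{MA}(a)\ge\mathrm{MA}(b)$ on $\{b<a\}$, then $a\le b$. For this last statement, (P1) gives $\mathrm{MA}(\max(a,b))\ge\mathrm{MA}(b)$ on $\Omega$, and the usual comparison principle applies.

**(P3)** For compact $K\subset\Omega$ put
$$\|y\|_K=\sup\Big\{\int_K|y|\,\mathrm{MA}(w):\ w\text{ psh},\ -1\le w\le0\Big\}.$$
If the $w_i$ are psh and $|w_i|\le R$, then
$$\int_K|y|\,dd^cw_1\wedge\dots\wedge dd^cw_n\le(2nR)^n\|y\|_K.$$
Also $\|1\|_K<\infty$. A uniformly bounded sequence tends to $0$ in capacity if and only if all these seminorms tend to $0$.

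Psh functions are quasi-continuous, and decreasing sequences with psh limit converge in capacity. For a weight $W$, $\mathrm{cap}(K\cap\{W>N\})\to0$ as $N\to\infty$.

If uniformly bounded psh functions $a_j$ converge in capacity to a psh function $a$, then $\int g\,\mathrm{MA}(a_j)\to\int g\,\mathrm{MA}(a)$ for every bounded quasi-continuous $g$ with compact support.

**(P4)** The supremum of a family of psh functions that is bounded above agrees q.e. with its upper semicontinuous regularization, which is psh. An inequality between two psh functions that holds Lebesgue-a.e. holds everywhere.

With Choquet's lemma, this shows that $\hat h_0$ is psh, that $h_0\le\hat h_0\le U_0$, and that $\hat h_0=h_0$ $\mu$-a.e.

**(P5)** Differences of bounded psh functions form an algebra $\mathcal D$. Let $\Theta=(dd^cw)^{n-1}$ with $w$ bounded and psh. After wedging with $\Theta$, the Leibniz rule and the Cauchy–Schwarz inequality hold in $\mathcal D$. Moreover $\int x\,dd^cy\wedge\Theta=\int y\,dd^cx\wedge\Theta$ if one of $x,y\in\mathcal D$ has compact support.

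Let $Q,Q'$ be bounded psh functions with zero boundary values and finite Monge–Ampère mass. Cegrell's integration by parts [Ce04] gives the standard convexity inequality for the energy $I(Q)=\int(-Q)\mathrm{MA}(Q)$:
$$I(Q)-I(Q')\le(n+1)\int(Q'-Q)\,\mathrm{MA}(Q).\tag{4}$$

**(P6)** (Kołodziej [Ko95, Ko00].) Let $\nu$ be a finite measure satisfying (K), let $c\ge0$, and let $g\in C(\partial\Omega)$. Then there is a bounded psh $w$ with boundary values $g$ and $\mathrm{MA}(w)=e^{cw}\nu$.

**(P7)** (Cegrell [Ce98]; see [KN, Lemma 2.1 and Corollary 2.2].) Suppose uniformly bounded psh functions converge in $L^1_{loc}(dV)$ to a psh function. Then they converge to it in $L^1(\nu)$ for every finite measure $\nu$ that vanishes on pluripolar sets.

By (P1), condition (S) is preserved when any element of $PSH^-$ is added to $\varphi$.

## 3. The comparison principle

**Lemma 4.** *Let $a,b$ be psh. Put $g=b-a$ on $\{b<a\}$ and $g=0$ elsewhere, and suppose $g\ge C\rho$ for some $C>0$. Then $g$ has a largest psh minorant $Q$, and $C\rho\le Q\le0$. The measure $\mathrm{MA}(Q)$ is carried by $Z=\{Q=g<0\}$, and*
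$$\mathrm{MA}(Q)+\mathrm{MA}(a)\le\mathrm{MA}(b)\quad\text{on }Z.$$

*Proof.* Choose continuous functions $b_j\downarrow b$. The functions $g_j=\min(b_j-a,0)$ are lower semicontinuous and decrease to $g$. Let $Q_j$ be the regularized supremum of the psh minorants of $g_j$. Then $C\rho\le Q_j\le0$, and $Q_j\le g_j$ q.e.

The decreasing limit $Q$ of the $Q_j$ satisfies $Q+a\le b$ q.e., hence everywhere. So $Q\le g$. Every psh minorant of $g$ lies below every $Q_j$, so $Q$ is the largest one.

By the usual balayage argument [BT82, §9], $\mathrm{MA}(Q_i)$ vanishes on the open set $\{Q_i<g_i\}$. For $i\ge j$ this set contains $\{Q_j<g\}$. Hence, for any cutoff function $\theta\ge0$,
$$\int\theta\,(g-Q_j)^+\,\mathrm{MA}(Q_i)=0\qquad(i\ge j).$$
Let $i\to\infty$, using (P3), and then let $j\to\infty$. This shows that $\mathrm{MA}(Q)$ vanishes on $\{Q<g\}$. By the maximum principle, either $Q\equiv0$ or $Q<0$ everywhere. In both cases $\mathrm{MA}(Q)$ is carried by $Z$.

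Finally, $Q+a\le b$ with equality on $Z$, so (P1) gives the last assertion. ∎

**Proof of Theorem 2.** Fix $T'<T$. Add to $\varphi$ the function $\psi$ from (D) and the psh functions defining the weights of $u$ and $v$. Then (S) still holds, and $W=1-\varphi$ is a weight for both paths. For every $\varepsilon>0$,
$$v_t\ge U_t-\varepsilon W+C_\varepsilon\rho,\qquad0<t\le T'.\tag{5}$$

*Step 1.* We first prove $u\le v$ on $(0,T')$ under an additional assumption: for some function $\eta\ge0$ with $\eta(t)\to0$ as $t\to0$, and each small $t$,
$$v_t\ge\limsup_{s\to0}u_s-\eta(t)W\quad\mu\text{-a.e.}\tag{6}$$

Fix $\varepsilon>0$ and put $a_t=u_t-2\varepsilon e^{\ell t}W$. Then $\mathrm{MA}(a_t)\ge\mathrm{MA}(u_t)$, and the hypothesis on $F$ gives
$$\dot a_t+F(t,\cdot,a_t)\le\dot u_t+F(t,\cdot,u_t).$$
So $a$ is a subsolution. By (5) and $u_t\le U_t$,
$$\{v_t<a_t\}\subset S:=\{\varepsilon W\le-C_\varepsilon\rho\}.$$
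Since $W\ge1$ is lower semicontinuous, $S$ is a compact subset of $\Omega$. Clearly $W$ is bounded on $S$.

Apply Lemma 4 to $a_t$ and $v_t$, obtaining $g_t\ge C_\varepsilon\rho$, $Q_t$ and $Z_t\subset S$. The function $g_t$ is locally Lipschitz in $t$, uniformly on $\Omega$. The $Q_t$ are uniformly bounded. The measures $\mathrm{MA}(Q_t)$ are carried by $S$, so their masses are uniformly bounded.

Put $I(t)=I(Q_t)$. We have $Q_s\le g_s$ everywhere and $Q_t=g_t$ on $Z_t$. Hence (4) gives
$$I(t)-I(s)\le(n+1)\int(g_s-g_t)\,\mathrm{MA}(Q_t).\tag{7}$$
In particular $I$ is locally Lipschitz.

For almost every $t$, Lemma 4 gives
$$\mathrm{MA}(Q_t)+e^{\dot a_t+F(t,\cdot,a_t)}\mu\le e^{\dot v_t+F(t,\cdot,v_t)}\mu\quad\text{on }Z_t.$$
This has two consequences. First, $\mathrm{MA}(Q_t)\ll\mu$. Second, $\mu$-a.e. on $Z_t$,
$$-\dot g_t=\dot a_t-\dot v_t\le F(t,\cdot,v_t)-F(t,\cdot,a_t)\le\ell(a_t-v_t)=-\ell Q_t.$$
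Divide (7) by $t-s$ and let $s\uparrow t$. Dominated convergence gives
$$I'(t)\le(n+1)\ell\,I(t)\quad\text{for a.e. }t.\tag{8}$$

Next, by (5) there is $R$ such that $v_t\ge-R$ on $S$ for all $t\le T'$. Put
$$\bar u_t=\max\Big(\big(\sup_{s\le t}u_s\big)^*,-R\Big).$$
As $t\downarrow0$, these functions decrease to a bounded psh function $\bar u_0$, which equals $\max(\limsup_{s\to0}u_s,-R)$ q.e. By (6),
$$-g_t\le\bar u_t-\bar u_0+\eta(t)W\quad\mu\text{-a.e. on }S.$$
Since $\mathrm{MA}(Q_t)\ll\mu$, for almost every small $t$ we obtain
$$I(t)\le C\|\bar u_t-\bar u_0\|_S+C\eta(t).$$
The right side tends to $0$ by (P3). With (8), Gronwall's lemma gives $I\equiv0$.

As $\mathrm{MA}(Q_t)$ is carried by $\{Q_t<0\}$, it must vanish. So $Q_t=0$ by (P2), and therefore $a_t\le v_t$. Letting $\varepsilon\to0$ gives $u_t\le v_t$ q.e., hence everywhere.

*Step 2.* We show that (6) always holds. As in [GLZ, Lemma 6.9], we start a barrier at a positive time.

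By (D), $|v_t|\le BW$ for $t\le T'$ and some $B$. Let $\omega$ be the modulus of continuity of $h$ in $t$ on $[0,T']\times\partial\Omega$. Put
$$\Lambda=L(B+2)+1,\qquad C_1=2(n+\Lambda\sqrt T),\qquad\eta(\delta)=\omega(\delta)+C_1\sqrt\delta.$$
Take $s,\delta>0$ with $s+\delta<T'$ and $\eta(\delta)\le1$, and define
$$b_t=v_s-\omega(\delta)-C_1\sqrt{t-s}\,W,\qquad s<t<s+\delta.$$
Then $b_t\le U_t$ and $|b_t|\le(B+1)W$. By (F1), $F(t,\cdot,b_t)\le\Lambda W+\varphi$. Also $\dot b_t\le-n/\sqrt{t-s}-\Lambda W$. Since $e^{-1/x}\le x$ for $x>0$,
$$e^{\dot b_t+F(t,\cdot,b_t)}\mu\le(t-s)^{n/2}e^\varphi\mu\le(t-s)^{n/2}\mathrm{MA}(\varphi)\le\mathrm{MA}(b_t).$$
So $b$ is a subsolution.

Step 1 applies to $b$ and $v$ on $(s,s+\delta)$, because the analogue of (6) at the initial time $s$ follows from (2). Hence $b\le v$ there. Letting $t\uparrow s+\delta$, we get
$$v_{s+\delta}\ge v_s-\eta(\delta)W\quad\text{on }\{W<\infty\}.$$
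Now let $s\to0$. This gives $v_\delta\ge\limsup_{s\to0}v_s-\eta(\delta)W$ on $\{W<\infty\}$, and (6) follows from the hypothesis on the initial values. ∎

## 4. Passing to the limit in the equation

Let $0\le\chi\in\mathcal D$ have compact support $S$, and let $K\subset\Omega$ be a compact neighbourhood of $S$. Write $[x]=\sup_S|x|$. For bounded psh $a,b$ define
$$E(a,b)=\int_0^1ds\int\chi\,(b-a)\,\mathrm{MA}((1-s)a+sb).$$
Then $E(b,a)=-E(a,b)$. The next lemma says that $E$ almost retains the concavity and the cocycle property of the Monge–Ampère energy.

**Lemma 5.** *Let $a,b,c$ be psh with $|a|,|b|,|c|\le R$. There is $C=C(\chi,K,R)$ such that*
$$\int\chi(b-a)\mathrm{MA}(b)-C[b-a]^2\le E(a,b)\le\int\chi(b-a)\mathrm{MA}(a)+C[b-a]^2\tag{9}$$
*and*
$$|E(a,b)+E(b,c)+E(c,a)|\le C\,[b-a]\,\|c-a\|_K^{1/2}.\tag{10}$$

*Proof.* Put $x=b-a$ and $y=c-a$.

With $\Theta=(dd^c(a+sx))^{n-1}$, we have
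$$\frac d{ds}\int\chi x\,\mathrm{MA}(a+sx)=\frac n2\int x^2dd^c\chi\wedge\Theta-n\int\chi\,dx\wedge d^cx\wedge\Theta\le C[x]^2.$$
Here we used that $dd^c\chi\wedge\Theta$ is supported in $S$ and has bounded total variation. Integration in $s$ gives (9).

For (10), put $w=a+sx+\sigma y$ on the triangle $\{s,\sigma\ge0,\ s+\sigma\le1\}$, and now let $\Theta=(dd^cw)^{n-1}$. The sum in (10) is the integral, over the boundary of the triangle, of the polynomial one-form
$$\Big(\int\chi x\,\mathrm{MA}(w)\Big)ds+\Big(\int\chi y\,\mathrm{MA}(w)\Big)d\sigma.$$
By Green's formula and (P5), it equals the integral over the triangle of
$$n\int\chi\,(y\,dd^cx-x\,dd^cy)\wedge\Theta=n\int x\,(y\,dd^c\chi+2\,d\chi\wedge d^cy)\wedge\Theta.$$
The measure multiplying $x$ on the right is supported in $S$. By (P3) and Cauchy–Schwarz, its total variation is at most
$$C\|y\|_K+C\Big(\int_Sdy\wedge d^cy\wedge\Theta\Big)^{1/2}.$$
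Choose a smooth $\theta\ge0$, supported in $K$ and equal to $1$ on $S$. Then
$$\int\theta\,dy\wedge d^cy\wedge\Theta=\frac12\int y^2dd^c\theta\wedge\Theta-\int\theta y\,dd^cy\wedge\Theta\le C\|y\|_K.$$
Since $\|y\|_K\le C$, this proves (10). ∎

In the next statement, $J$ is a compact interval and the maps $\sigma_j:J\to J$ are of one of two types:

- (I) $\sigma_j(t)=t$ for all $j$;
- (II) there are partitions $\pi_j$ of $J$, with mesh tending to $0$, such that $\sigma_j(t)$ is the right endpoint of the interval of $\pi_j$ containing $t$.

**Proposition 6.** *Let $(u^j_t)_{t\in J}$ and $(u_t)_{t\in J}$ be families of psh functions $\le M$ that satisfy (2) with the same $\kappa$ and $W$. Assume that $W$ is bounded on $S$, and that $u^j_t\to u_t$ in capacity for every $t$.*

*Let $\nu$ be a finite measure on $S$, and let $G^j$ be uniformly bounded Borel functions on $J\times S$ with $G^j\to G$ in $L^1(dt\otimes\nu)$. If*
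$$\chi\,\mathrm{MA}(u^j_{\sigma_j(t)})=e^{\dot u^j_t+G^j_t}\,\nu\quad\text{for a.e. }t,$$
*then $\chi\,\mathrm{MA}(u_t)=e^{\dot u_t+G_t}\nu$ for a.e. $t$.*

*Proof.* Fix $R>M+\kappa\sup_SW$, and replace $u^j_t$ and $u_t$ by their maxima with $-R$. By (P1), this changes neither the functions nor their Monge–Ampère measures on $S$.

After this replacement,
$$\|u^j_t-u^j_s\|_K\le\|\min(2R,\kappa|t-s|W)\|_K,$$
and likewise for $u$. The right side tends to $0$ with $|t-s|$, by (P3). This equicontinuity and the convergence for each $t$ give
$$\delta_j:=\sup_{t\in J}\|u^j_t-u_t\|_K\to0.$$

*Weak limits.* Put $q^j=\dot u^j+G^j$, $q=\dot u+G$ and $f^j=e^{q^j}$. These functions are uniformly bounded on $J\times S$. The equation shows that $\nu$ is dominated by a multiple of the capacity. So $u^j_t\to u_t$ in $L^1(\nu)$ for all $t$. Testing against indicator functions of rectangles, we deduce that $\dot u^j\to\dot u$ and $q^j\to q$ weak-$*$ in $L^\infty(dt\otimes\nu)$.

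Pass to a subsequence along which $f^j\to f$ weak-$*$. By (P3), $\chi\,\mathrm{MA}(u^j_{\sigma_j(t)})\to\chi\,\mathrm{MA}(u_t)$ weakly for each $t$. Therefore
$$\chi\,\mathrm{MA}(u_t)=f_t\,\nu\tag{11}$$
for almost every $t$.

The left side of (11) is weakly continuous in $t$, and it is at most $C\nu$ for almost every $t$. So it is at most $C\nu$ for every $t$, and (11) defines $f_t$ for every $t$. Since continuous functions are dense in $L^1(\nu)$, the map $t\mapsto f_t$ is weak-$*$ continuous. In case (I), the same applies to each $f^j$.

*An energy inequality.* We claim that
$$\limsup_{j\to\infty}\iint\dot u^jf^j\,d\nu\,dt\le\iint\dot u\,f\,d\nu\,dt.\tag{12}$$
Apply (10) to the triples $(u^j_t,u^j_s,u_t)$ and $(u_s,u_t,u^j_s)$. This gives
$$E(u^j_s,u^j_t)-E(u_s,u_t)=E(u_t,u^j_t)-E(u_s,u^j_s)+O(|t-s|\,\delta_j^{1/2}).$$
Sum this over a partition $\pi=\{s_i\}$ of $J$, of mesh $|\pi|$. The first two terms on the right telescope, and $|E(u_t,u^j_t)|\le C\delta_j$. Using (9), we obtain
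$$\begin{aligned}\sum_i\int\chi\,(u^j_{s_i}-u^j_{s_{i-1}})\,\mathrm{MA}(u^j_{s_i})\le{}&\sum_i\int\chi\,(u_{s_i}-u_{s_{i-1}})\,\mathrm{MA}(u_{s_{i-1}})\\&+C|\pi|+C\delta_j^{1/2}.\end{aligned}\tag{13}$$

The sum on the right equals $\sum_i\int_{s_{i-1}}^{s_i}\int\dot u_t\,f_{s_{i-1}}\,d\nu\,dt$. By weak-$*$ continuity and dominated convergence, it tends to $\iint\dot uf$ as $|\pi|\to0$.

In case (I), the sum on the left tends in the same way to $\iint\dot u^jf^j$. We let $|\pi|\to0$ and then $j\to\infty$. In case (II), we take $\pi=\pi_j$, and the sum on the left is exactly $\iint\dot u^jf^j$. This proves (12) in both cases.

*Conclusion.* Since $G^j\to G$ in $L^1$, (12) gives $\limsup\iint q^jf^j\le\iint qf$. Together with the weak convergences, this yields
$$\limsup_{j\to\infty}\iint(e^{q^j}-e^q)(q^j-q)\,d\nu\,dt\le0.$$
The integrand is at least $c|q^j-q|^2$ for a constant $c>0$. Hence $q^j\to q$ in $L^2$, and $f=e^q$. ∎

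## 5. Existence for bounded data

**Lemma 7.** *Let $u$ be a bounded subsolution such that $F(t,z,u_t(z))$ is bounded for $t\le T/2$. Then $\lim_{t\to0}u_t$ exists $\mu$-a.e.*

*Proof.* For compact $K\subset\Omega$, the inequality $x^+\le e^x$ gives
$$\int_0^{T/2}\!\!\int_K(\dot u_t)^+d\mu\,dt\le C\int_0^{T/2}\!\!\int_K\mathrm{MA}(u_t)\,dt<\infty.$$
So for $\mu$-a.e. $z$, the function $t\mapsto u_t(z)-\int_0^t(\dot u_s(z))^+ds$ is bounded and nonincreasing on $(0,T/2)$. It therefore has a limit at $0$. ∎

**Proposition 8.** *Assume (H), (F1) and (F2). Suppose that $\mu$ has compact support and satisfies (S) with a bounded $\varphi$ having zero boundary values. Let $h_0$ be psh with $U_0+\varphi\le h_0\le U_0$, and put $W=1-\varphi$.*

*Then there is a solution $u\in\mathcal P_b$ satisfying (C) and*
$$-BW\le u_t\le U_t,\tag{E1}$$
$$u_t\ge h_0-\eta(t)W,\qquad\text{where }\eta(t)\to0\text{ as }t\to0,\tag{E2}$$
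$$u_t\ge U_t-\varepsilon+C_{\varepsilon,T'}\,\varphi\qquad(\varepsilon>0,\ t\le T'<T),\tag{E3}$$
$$|u_t-u_s|\le\kappa_J|t-s|W\qquad(s,t\in J\Subset(0,T)).\tag{E4}$$
*The function $\eta$ and all the constants are independent of $\mu$, $\varphi$ and $h_0$. One can take $B=(M+1)e^{(2L+1)T}$.*

*Proof.* Let $\tau=2^{-j}T$, $t_k=k\tau$ and $y_0=h_0$. For $0<t_k<T$, use (P6) to find a bounded psh $y_k$ with boundary values $h(t_k,\cdot)$ such that
$$\mathrm{MA}(y_k)=e^{p_k+F_k}\mu,\qquad p_k=\frac{y_k-y_{k-1}}\tau,\qquad F_k=F(t_k,\cdot,y_{k-1}).$$
Then $y_k\le U_{t_k}\le M$. Applying (P2) on $\{w_k>y_k\}$ gives the following rule.

> $(\ast)$ Let $w_{k-1}\le y_{k-1}$ and $w_k\le U_{t_k}$ be bounded psh functions. If $\mathrm{MA}(w_k)\ge e^{(w_k-w_{k-1})/\tau+F_k}\mu$, then $w_k\le y_k$.

*Step 1: the weighted bound.* Put $B_k=(M+1)(1+(2L+1)\tau)^k\le B$ and $w_k=-B_kW$. Then $w_0\le y_0$.

Suppose $w_{k-1}\le y_{k-1}$. Then $|y_{k-1}|\le B_{k-1}W$, so $F_k\le2LB_{k-1}W$. Hence
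$$(w_k-w_{k-1})/\tau+F_k\le-B_{k-1}W\le\varphi.$$
Since $\mathrm{MA}(w_k)\ge\mathrm{MA}(\varphi)\ge e^\varphi\mu$, rule $(\ast)$ gives $w_k\le y_k$. With $\Lambda=2LB+1$, we conclude that
$$|y_k|\le BW,\qquad F_k\le\Lambda W+\varphi.\tag{14}$$

*Step 2: the initial barrier.* Put
$$\omega(t)=\sup_{s,s'\le t}\ \sup_{\partial\Omega}|h(s,\cdot)-h(s',\cdot)|,\qquad\eta(t)=\omega(t)+2(n+\Lambda\sqrt T)\sqrt t.$$
Let $w_k=h_0-\eta(t_k)W$. Then $w_0=y_0$ and $w_k\le U_{t_k}$. We have $(\eta(t_k)-\eta(t_{k-1}))/\tau\ge n/\sqrt{t_k}+\Lambda$. So (14) gives
$$e^{(w_k-w_{k-1})/\tau+F_k}\mu\le e^{-n/\sqrt{t_k}}e^\varphi\mu\le t_k^{n/2}\mathrm{MA}(\varphi)\le\mathrm{MA}(w_k).$$
By $(\ast)$, $y_k\ge h_0-\eta(t_k)W$.

*Step 3: the lateral barrier.* Given $\varepsilon$ and $T'$, choose $\delta>0$ with $\omega(\delta)\le\varepsilon/2$. Put $V_t=U_{\max(t,\delta)}-\varepsilon/2$. Then $U_t-\varepsilon\le V_t\le U_t$. By (H), $V$ is Lipschitz in $t\in[0,T']$, with some constant $\kappa$. Let
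$$w_k=V_{t_k}+\big(e^{(\kappa+\Lambda)/n}+\Lambda t_k\big)\varphi.$$
Then $w_0\le U_0+\varphi\le y_0$. By (14),
$$(w_k-w_{k-1})/\tau+F_k\le\kappa+\Lambda+\varphi,\qquad\mathrm{MA}(w_k)\ge e^{\kappa+\Lambda+\varphi}\mu.$$
By $(\ast)$, $y_k\ge U_{t_k}-\varepsilon+C_{\varepsilon,T'}\varphi$ for $t_k\le T'$.

*Step 4: the Lipschitz bound.* Fix $0<t'<t''<T$ with $t'/T$ dyadic, and take $j$ so large that $t'$ is a grid point. In this step only, renumber the grid so that $t_0=t'$, and consider grid points up to $t''$. Let $\kappa$ be a Lipschitz constant of $h$ on $[t',t'']$.

For $k\ge1$ put $H_k=k\tau p_k-y_k$. Then $H_1=-y_0$ and
$$H_{k+1}=ky_{k+1}-(k+1)y_k=H_k+k\tau(p_{k+1}-p_k).\tag{15}$$
Define $A_1=B+\kappa T$ and $A_{k+1}=(1+d_k)A_k$, where
$$d_k=(n+2\lambda(t''))\tau+2T(\lambda(t_{k+1})-\lambda(t_k)).$$
The boundary values of each $H_k$ are at most $\kappa T+M\le A_1$ in absolute value.

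We prove by induction that $|H_k|\le A_kW$. For $k=1$ this follows from (14). Assume it for $k$. Then $k\tau|p_k|\le2A_kW$ and $1+|y_k|\le2A_kW$. So (F2) gives
$$n\tau+k\tau|F_{k+1}-F_k|\le d_kA_kW.\tag{16}$$

For the upper bound, consider the psh function
$$w=\frac{ky_{k+1}-A_{k+1}W}{k+1}.$$
It satisfies $w\le y_k$ at the boundary, and $\{w>y_k\}=\{H_{k+1}>A_{k+1}W\}$. On this set $H_{k+1}-H_k>d_kA_kW$. So (15) and (16) give $p_{k+1}+F_{k+1}\ge p_k+F_k+n/k$ there. Hence, on this set,
$$\mathrm{MA}(w)\ge e^{-n/k}\mathrm{MA}(y_{k+1})\ge\mathrm{MA}(y_k).$$
By (P2) the set is empty.

For the lower bound, consider the psh function
$$w=\frac{(k+1)y_k-A_{k+1}W}k.$$
It satisfies $w\le y_{k+1}$ at the boundary, and $\{w>y_{k+1}\}=\{H_{k+1}<-A_{k+1}W\}$. On this set, (15) and (16) give $p_k+F_k\ge p_{k+1}+F_{k+1}$. So $\mathrm{MA}(w)\ge\mathrm{MA}(y_k)\ge\mathrm{MA}(y_{k+1})$ there, and by (P2) this set is also empty.

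This completes the induction. Since $\sum d_k\le(n+4\lambda(t''))T$, we obtain
$$|p_k|\le\frac{2A_1e^{(n+4\lambda(t''))T}}{t_k-t'}\,W,\qquad t'<t_k\le t''.\tag{17}$$

*Step 5: convergence.* Let $u^j$ be the piecewise affine interpolation in $t$ of the $y_k$, and let $\sigma_j(t)=t_k$ for $t\in(t_{k-1},t_k]$. The $u^j$ are uniformly bounded. By (17), they are uniformly Lipschitz in $t$ on each compact subinterval of $(0,T)$, for large $j$.

By a diagonal argument, along a subsequence $u^j_t$ converges in $L^1_{loc}(dV)$ to a psh function $u_t$, for every $t\in(0,T)$. Each inequality in (E1)–(E4) can be written as an inequality between two psh functions. So these estimates follow from Steps 1–4 and (P4). By (E1) and (E3), $u$ satisfies (3).

Fix $t$ and put $w_j=u^j_{\sigma_j(t)}=u^j_t+O(\tau)$. We show that $w_j\to u_t$ in capacity. By (17), $\mathrm{MA}(w_j)\le C\mu$.

Let $\delta>0$, and let $\phi$ be psh with $-1\le\phi\le0$. For $j$ large, independently of $\phi$, we have $w_j+\delta\ge u_t+\delta\phi$ at the boundary. Apply (P2) to these two functions and take the supremum over $\phi$:
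$$\delta^n\,\mathrm{cap}(\{w_j+2\delta<u_t\})\le\int_{\{w_j+\delta<u_t\}}\mathrm{MA}(w_j)\le\frac C\delta\int|w_j-u_t|\,d\mu.$$
The right side tends to $0$ by (P7). In the other direction, $w_j\le(\sup_{i\ge j}w_i)^*$, and these functions decrease to $u_t$. Hence $w_j$ and $u^j_t$ converge to $u_t$ in capacity.

Put $G^j_t=F_k$ for $t\in(t_{k-1},t_k]$. By (F2), these functions are uniformly bounded on compact time intervals. By (F2) and (P7), $G^j_t\to F(t,\cdot,u_t)$ in $L^1(\mu)$ at every continuity point $t$ of $\lambda$, hence for almost every $t$.

Apply Proposition 6, case (II), on intervals whose endpoints are dyadic multiples of $T$. Take $\nu=\chi\mu$, where $\chi$ runs through a sequence of smooth cutoffs exhausting $\Omega$. This shows that $u$ is a solution.

*Step 6: the initial condition.* For $t_k\le T/2$ the $F_k$ are uniformly bounded. Hence
$$\int p_k^+\,d\mu\le C\int_{\operatorname{supp}\mu}\mathrm{MA}(y_k)\le C'.$$
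Summing over $k$ and using (P7), we get $\int(u_t-h_0)^+d\mu\le C't$ for $t<T/2$. By Lemma 7 and Fatou's lemma, $\lim_{t\to0}u_t\le h_0$ $\mu$-a.e. The reverse inequality follows from (E2). ∎

## 6. Proofs of Theorems 1 and 3

### Theorem 1(a): necessity

Let $u$ be a subsolution with $u_t\le U_t$ and weight $1-\gamma$. Fix a time $t$ at which the subsolution inequality holds. By (2) and (F2),
$$\mathrm{MA}(u_t)\ge e^{-C(1-\gamma)}\mu$$
for some $C>0$. For $A\ge\max(C,e^{C/n})$, put
$$\varphi=A(u_t+U_t^-+\gamma)\in PSH^-.\tag{18}$$
Then $\varphi\le C\gamma$, and so $\mathrm{MA}(\varphi)\ge e^{C\gamma}\mu\ge e^\varphi\mu$.

### Theorem 1(a): sufficiency

Since $\hat h_0=h_0$ $\mu$-a.e., we may replace $h_0$ by $\hat h_0$. So assume $h_0=\hat h_0$. If necessary, add $h_0+U_0^-\in PSH^-$ to $\varphi$, so that $h_0\ge U_0+\varphi$. Put $W=1-\varphi$ and
$$\varphi_j=\max(\varphi,j\rho),\qquad h_0^j=\max(h_0,U_0+j\rho),\qquad\mu_j=\mathbf 1_{\{\rho\le-1/j\}\cap\{\varphi>j\rho\}}\,\mu.$$
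Then $h_0^j\downarrow h_0$ and $\mu_j\uparrow\mu$. By (P1), $e^{\varphi_j}\mu_j\le\mathrm{MA}(\varphi_j)$. Also $U_0+\varphi_j\le h_0^j\le U_0$.

Let $u^j$ be the solution given by Proposition 8 for these data. It satisfies (D), by (E3) and $\varphi_j\ge j\rho$. The path $u^{j+1}$ is a subsolution for $\mu_j$, with initial values $h_0^{j+1}\le h_0^j$. So Theorem 2 gives $u^{j+1}\le u^j$.

The constants in (E1)–(E4) do not depend on $j$, and $\varphi_j\ge\varphi$. Hence $u=\lim u^j$ is a path with weight $W$, and it satisfies (E1)–(E4) for $\varphi$ and $h_0$.

*The equation.* Let $\theta\ge0$ be a smooth cutoff function, let $m\in\mathbb N$, and put
$$\chi=\theta\max(\varphi+m,0)\in\mathcal D.$$
The support $S$ of $\chi$ is a compact subset of the closed set $\{\varphi\ge-m\}$. So $W$ is bounded on $S$, and $\mu_j=\mu$ on $S$ for large $j$.

Apply Proposition 6, case (I), with $\nu=\chi\mu$ and $G^j_t=F(t,\cdot,u^j_t)$. It shows that (1) holds on $\{\chi>0\}$ for almost every $t$. Countably many such sets cover $\{\varphi>-\infty\}$, and neither side of (1) charges the complement. Thus $u$ is a solution.

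*The initial trace.* For each $j$ we have $\limsup_{t\to0}u_t\le h_0^j$ $\mu_j$-a.e. Hence $\limsup_{t\to0}u_t\le h_0$ $\mu$-a.e. By (P4), the psh function
$$\bar u=\lim_{t\downarrow0}\big(\sup_{s\le t}u_s\big)^*$$
satisfies $\bar u\le U_0$, and $\bar u\le h_0$ $\mu$-a.e. Therefore $\bar u\le\hat h_0=h_0$ everywhere. Together with (E2), this gives
$$u_t\to\hat h_0\quad\text{at every point of }\{\varphi>-\infty\}.\tag{19}$$
In particular (C) holds.

*Maximality.* A subsolution $v$ as in the statement is also a subsolution for $\mu_j$. Theorem 2 gives $v\le u^j$ for every $j$, so $v\le u$. ∎

### Theorem 1(b)

Carry out the construction with the tame function $\varphi+\varphi_0$ in place of $\varphi$. No further enlargement is needed, because $\hat h_0\ge U_0+\varphi+\varphi_0$. Then (E1), (E3) and tameness give (D). Uniqueness follows from Theorem 2, whose monotonicity hypothesis is implied by (F2). ∎

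### Theorem 1(c)

By Cegrell's decomposition theorem [Ce04, Theorem 5.11], $\mu=f\,\mathrm{MA}(w)$, where $w$ is bounded and psh with zero boundary values and $0\le f\in L^1_{loc}(\mathrm{MA}(w))$.

Since $\mu$ is finite, we can choose $0=N_0<N_1<\dots\to\infty$ with $\mu(\{f\ge N_i\})\le4^{-ni}$ for $i\ge1$. By (P6), there are bounded psh $\phi_i$ with zero boundary values such that
$$\mathrm{MA}(\phi_i)=\mathbf 1_{\{N_i\le f<N_{i+1}\}}\,\mu.$$
Błocki's inequality [Bł] states that
$$\int(-\phi_i)^n\,\mathrm{MA}(\rho)\le n!\,\sup_\Omega|\rho|^n\int\mathrm{MA}(\phi_i).$$
So $\|\phi_i\|_{L^n(dV)}\le C4^{-i}$. Hence both $\varphi=\sum\phi_i$ and $\psi=\sum2^i\phi_i$ belong to $PSH^-$.

By (P1), $\mathrm{MA}(\varphi)\ge\sum\mathrm{MA}(\phi_i)=\mu\ge e^\varphi\mu$. For every $N$,
$$\varphi\ge\sum_{i<N}\phi_i+2^{-N}\psi.$$
The finite sum is bounded and has zero boundary values, so it is at least $-2^{-N}+C_N\rho$ for some $C_N$. Thus $\varphi$ is tame. ∎

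### Theorem 3

For $R>0$ put $F^R(t,z,r)=F(t,z,\max(r,-R))$. This function satisfies (F2), and it satisfies (F1) with the same $L$ as $F$.

*Necessity.* Let $u\in\mathcal P_b$ be a solution satisfying (3). Letting $z\to\partial\Omega$ in (2) gives (H). Formula (18) with $\gamma=0$ gives a bounded psh $\varphi$ with zero boundary values and $\mathrm{MA}(\varphi)\ge\mu$. This is (K).

*Existence.* Add $h_0+U_0^-$ to the function in (K). The resulting $\varphi$ is bounded, has zero boundary values, and satisfies both (S) and $h_0\ge U_0+\varphi$.

The constant $B$ in (E1) depends only on $M$, $L$ and $T$. Choose $R>B\sup(1-\varphi)$, and carry out the construction of Theorem 1(a) for $F^R$. By (E1) and (E4), the solution lies in $\mathcal P_b$ and satisfies $u>-R$. So it solves (1) for $F$.

Estimates (E1) and (E3) give (3). By (19), $u_t\to\hat h_0$ everywhere. By dominated convergence, $u_t\to h_0$ in $L^1(A,\mu)$ for every Borel set $A$ of finite measure.

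*Uniqueness.* Any solution as in the statement satisfies (D) by (3), and satisfies (C) by Lemma 7. Given two such solutions, apply Theorem 2 to $F^R$, with $R$ larger than both of their sup norms.

*The initial condition in $L^1(dV)$.* If $h_0=\hat h_0$, the solution converges to $h_0$ pointwise and hence in $L^1(dV)$. Conversely, suppose a solution in $\mathcal P_b$ satisfies (3) and $u_t\to h_0$ in $L^1(dV)$. By (P7), it also converges to $h_0$ in $L^1_{loc}(\mu)$, so it is the solution constructed above. Hence $h_0=\hat h_0$ almost everywhere, and therefore everywhere. ∎
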